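# Linear amplification forces blow-up: complex energies and sharp thresholds in semiclassical nonlinear instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galkowski showed that, for a class of spectrally stable advection–diffusion operators $P$, some solutions of $hu_t=Pu+u^3$ with exponentially small data blow up in bounded time. We extend this to strongly elliptic operators of any order with complex coefficients, and we prove blow-up from quasimodes at complex energies, as he conjectured. The main tool is a Schottky-type bound for holomorphic families of solutions, which replaces the maximum principle. For Galkowski's operators we find the optimal exponential size of the data, and for his model operator the exact asymptotics of the threshold.

## 1. Introduction

We study
$$hu_t=Pu+u^p,\qquad u(0)=u_0,\qquad 0<h\ll1, \tag{1}$$
where $p\ge2$ is an integer and $u$ may be complex valued.

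### 1.1 Previous results

Galkowski [G1] took $p=3$ and
$$P=h^2\Delta+h\nabla\rho\cdot\nabla+\mu-V\quad\text{on }\mathbb R^d. \tag{2}$$
Here $\mu>0$, the functions $V,\rho$ are real and smooth, and $\min V=0$. For some $k,\gamma_0>0$ he assumed $V\ge c\langle x\rangle^k$ for large $|x|$, and
$$|\partial^\beta V|\le C_\beta\langle x\rangle^k,\qquad |\partial^2\rho|\le C\langle x\rangle^k,\qquad |\nabla\rho|^2\ge4(\mu+\gamma_0).$$
The spectrum of $P$ stays uniformly to the left of the imaginary axis. Nevertheless, the main theorem of [G1] gives nonnegative $u_0\in C_c^\infty$ of size $e^{-1/Ch}$, with $C$ unspecified, whose solution blows up in time $O(1)$.

Earlier, Sandstede and Scheel [SS] had given exponential estimates for the basin of attraction of zero in a constant-coefficient problem on a long interval. Later, Galkowski [G2, Theorem 2] proved the analogue of his theorem for $h^2\Delta-hX\cdot\nabla+\mu$, with $X$ constant and Dirichlet conditions on a bounded domain. That result allows any real $p>1$ and any prescribed bound on the blow-up time.

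These are the strongest results on this problem known to me. They concern real second-order operators and rest on the maximum principle. In [G1, §§1, 5] Galkowski notes that he cannot obtain blow-up from a quasimode. He expects, on numerical evidence, that his theorem extends to quasimodes, to complex energies and to wider classes of operators.

### 1.2 Setting

Let $\Omega\subset\mathbb R^d$ be open, $D=-i\partial$, and
$$P=\sum_{|\beta|\le2m}a_\beta(x)(hD)^\beta,\qquad q(x,\xi)=\sum_{|\beta|\le2m}a_\beta(x)\xi^\beta,\qquad a_\beta\in C^\infty(\Omega;\mathbb C).$$
We write $\|\cdot\|$ for the supremum norm and the corresponding operator norm. We assume:

**(H1)** $\operatorname{Re}\sum_{|\beta|=2m}a_\beta(x)\xi^\beta<0$ for $x\in\Omega$ and $\xi\ne0$.

**(H2)** For small $h$, a realization of $P/h$ generates a strongly continuous semigroup $S(t)$ on $C_0(\Omega)$, with $\|S(t)\|\le Me^{\omega t/h}$ for constants $M$ and $\omega\geq0$ independent of $h$.

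A realization acts as $P/h$ in the sense of distributions and has $C_c^\infty(\Omega)$ in its domain.

These assumptions hold for (2), as checked in §4, and for the operators of [G2]. They also hold in the **bounded case**: $\Omega=\mathbb R^d$, the $a_\beta$ and all their derivatives are bounded, and (H1) holds uniformly. There (H2) follows from the Gaussian kernel bounds [F, Ch. 9] after the scaling $x=hy$.

For $u_0\in C_0(\Omega)$, let $T_h(u_0)$ be the lifespan of the mild solution of (1). If it is finite, then $\|u(t)\|\to\infty$ as $t\uparrow T_h(u_0)$. Put
$$\varepsilon_h(T)=\inf\{\|u_0\|:T_h(u_0)\le T\},\qquad r_h(\varphi,T)=\inf\{|\alpha|:\alpha\in\mathbb C,\ T_h(\alpha\varphi)\le T\},$$
$$G_h(T)=\sup_{0\le t\le T}\|S(t)\|.$$
For $T=\infty$, read "$\le T$" as "$<\infty$". If $T$ and $r_h(\varphi,T)$ are finite, the infimum defining $r_h$ is attained (see §2).

### 1.3 New results

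**Theorem 1 (amplification forces blow-up).** *Let $K\subset\Omega$ be compact. In the bounded case $K=\mathbb R^d$ is also allowed. There is $C_K$ such that, for all small $h$, all $T\in[h,\infty]$ and all $\varphi\in C_0(\Omega)$,*
$$r_h(\varphi,T)\le C_K\Big(\sup_{h\le t\le T}\|S(t)\varphi\|_{L^\infty(K)}\Big)^{-1}.$$

For nonnegative data and the heat semigroup, bounds of this type are due to Weissler [W1]. Theorem 1 needs no positivity and no restriction on $d$, $m$ or the integer $p$.

**Theorem 2 (quasimodes at complex energies).** *Let $\varphi_h\in C_c^\infty(\Omega)$ be supported in a fixed compact set.*

*(a) Suppose that $\|\varphi_h\|_{L^2}=1$, that each $C^k$ norm of $\varphi_h$ is bounded by a power of $1/h$, and that*
$$\liminf_{h\to0}\operatorname{Re}\langle P\varphi_h,\varphi_h\rangle>\lambda>0 .$$
*The last condition holds if $\|(P-z)\varphi_h\|_{L^2}\to0$ for some $z\in\mathbb C$ with $\operatorname{Re}z>\lambda$. Then there is $T_0>0$ such that, for each $T\in(0,T_0]$ and all small $h$, some multiple $\alpha_h\varphi_h$ with $|\alpha_h|\le e^{-\lambda T/h}$ blows up by time $T$.*

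*(b) Suppose instead that $\|\varphi_h\|=1$ and $\|(P-z)\varphi_h\|\le\eta_h$, where $\lambda=\operatorname{Re}z\in(0,\omega]$. Let $T\ge h$ satisfy*
$$2M\eta_h(T/h)e^{(\omega-\lambda)T/h}\le1 .$$
*Then $r_h(\varphi_h,T)\le Ce^{-\lambda T/h}$. If $p\lambda>\omega$, then also $r_h(\varphi_h,T)\ge ce^{-\lambda T/h}$, and a minimizing multiple blows up at time $T-O(h)$.*

The condition $p\lambda>\omega$ holds for the parameters in the experiments of [G1], where $p=3$, $\omega=\mu=1/8$ and $\operatorname{Re}z=1/16$.

**Corollary 3 (a sharp criterion).** *Fix $0<T<\infty$.*

*(a) If $\operatorname{Re}q>0$ at some point, then there is $c>0$ such that for all small $h$ some $u_0\in C_c^\infty(\Omega)$ satisfies $T_h(u_0)\le T$ and $\|u_0\|_{C^k}\le C_ke^{-c/h}$ for every $k$.*

*(b) In the bounded case, if $\operatorname{Re}q\le0$ everywhere, then $\varepsilon_h(T)\ge h^N$ for some $N$ and all small $h$.*

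For the operators (2), define
$$J(\gamma)=\int_0^t\Big(\mu-V(\gamma)-\tfrac14|\dot\gamma-\nabla\rho(\gamma)|^2\Big)ds,\qquad\gamma\in H^1([0,t];\mathbb R^d).$$
Let $\Sigma(T)$ be the supremum of $J$ over all paths of duration $t\le T$.

**Theorem 4 (the optimal exponent).** *Let $P$ be as in (2) and $0<T\le\infty$. Fix any nonnegative $\varphi\in C_c^\infty$ that is positive on $\{V\le\mu\}$.*

*(a) We have $0<\Sigma(T)<\infty$ and*
$$\lim_{h\to0}h\log\varepsilon_h(T)=-\Sigma(T).$$
*For each $c<\Sigma(T)$ and all small $h$, the datum $e^{-c/h}\varphi$ blows up by time $T$.*

*(b) For all sufficiently large $T$,*
$$\Sigma(T)=\Sigma(\infty)=\sup_{x,y}\Big[\tfrac12(\rho(y)-\rho(x))-d_A(x,y)\Big],$$
*where $d_A$ is the distance in the Agmon metric $(V+\frac14|\nabla\rho|^2-\mu)\,dx^2$.*

*(c) With $R_h=\sup_{\operatorname{Re}z\ge0}\|(z-P)^{-1}\|$, for small $h$,*
$$c\,h^{1/(p-1)}R_h^{-1}\le\varepsilon_h(\infty)\le Ch^{-1}R_h^{-1}.$$

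Part (c) says that, up to powers of $h$, the blow-up threshold is the value of $\epsilon$ at which the $\epsilon$-pseudospectrum reaches the imaginary axis.

**Theorem 5 (exact asymptotics for the model of [G1]).** *Let $p=3$ and $P=h^2\partial_x^2+h\partial_x+\mu-x^2$ on $\mathbb R$, with $0<\mu<\frac14$. Then*
$$\varepsilon_h(\infty)=(1+o(1))\Big(\frac{1+4\mu}{1-4\mu}\Big)^{1/2}\Big(\frac{h\sqrt\mu}{2\pi}\Big)^{1/4}e^{-\Sigma/h},\qquad \Sigma=\frac{\sqrt\mu}2-\Big(\frac14-\mu\Big)\operatorname{artanh}(2\sqrt\mu).$$

Theorems 1 and 2 give *some* complex multiple that blows up and do not specify its phase. In general the phase cannot be arbitrary: for (2) with $p=3$ and $\varphi$ real, an imaginary $\alpha$ leads to $hv_t=Pv-v^3$, whose real solutions are global. The method also uses that $u^p$ is holomorphic, so it does not cover $|u|^2u$.

## 2. A Schottky-type theorem

Let $H=(-\infty,0]\times\mathbb R^d$. For $X=(s,y)\in H$ put $|X|_*=\max(|s|^{1/2m},|y|)$, which is subadditive. Let $Q=\{X\in H:|X|_*\le1\}$.

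Let $\mathcal E(\Lambda)$ be the class of operators $L=\sum_{|\beta|\le2m}a_\beta(y)D_y^\beta$ with smooth coefficients on $|y|\le1$ such that
$$\|a_\beta\|_{C^{2m}}\le\Lambda,\qquad\operatorname{Re}\sum_{|\beta|=2m}a_\beta\xi^\beta\le-|\xi|^{2m}/\Lambda.$$
Equations are understood in the sense of distributions in the interior.

We use the following standard consequence of interior parabolic $L^r$ estimates [So, DK] and Sobolev embedding. If $L\in\mathcal E(\Lambda)$, $w\in C(Q)$ and $w_s-Lw=f\in L^\infty(Q)$, then
$$\|w\|_{C^{1/2}(\{|X|_*\le1/2\})}\le C(d,m,\Lambda)\big(\|w\|_{L^2(Q)}+\|f\|_{L^\infty(Q)}\big). \tag{3}$$

**Lemma 6.** *Let $L_0\in\mathcal E(\Lambda)$ have constant coefficients and only terms of order $2m$. If $w\in C(H)$ is bounded and $w_s-L_0w$ equals a constant $a$, then $a=0$ and $w$ is constant.*

*Proof.* The functions $w_R(s,y)=w(R^{2m}s,Ry)$ are uniformly bounded and satisfy $(\partial_s-L_0)w_R=R^{2m}a$. Testing against a fixed function and letting $R\to\infty$ gives $a=0$. Then (3) applied to $w_R$ gives $|w(X)-w(0)|=O(R^{-1/2})$ for each $X$. ∎

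**Proposition 7.** *Let $L\in\mathcal E(\Lambda)$. Let $U(\alpha,X)$ be continuous on $\{|\alpha|<1\}\times Q$ and holomorphic in $\alpha$. Suppose that $U(0,\cdot)=0$ and that $U_s=LU+U^p$ for each $\alpha$. Then*
$$\max_{|\alpha|\le1/2}|U(\alpha,0)|\le C(d,m,p,\Lambda).$$

The proof combines the rescaling method for universal bounds (see [PQS]) with the Wiman–Valiron idea that a rapidly growing holomorphic function looks like a monomial near a point of maximum modulus (see [Ha]). A different use of complex analysis, giving blow-up in complex time, appears in [FS].

*Proof.* Suppose that the maximum tends to infinity along a sequence $(L_n,U_n)$. Put $\kappa=2m/(p-1)$, $\delta(X)=1-|X|_*$ and
$$N_n(\tau)=\log\max\{\delta(X)^\kappa|U_n(\alpha,X)|:|\alpha|=e^\tau,\ X\in Q\},\qquad\tau<0.$$
By the maximum modulus and three circles theorems, $N_n$ is finite, nondecreasing and convex. Let $\nu_n$ be its right derivative. Set $\tau^0=-\log2$ and $\tau^1=\tau^0/2$. By assumption $N_n(\tau^0)\to\infty$.

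*Rescaling.* Let $\tau_n\in[\tau^0,0)$, to be chosen below, and let $(\alpha_n,X_n)$, with $X_n=(s_n,y_n)$, attain the maximum defining $N_n(\tau_n)$. Put
$$M_n=|U_n(\alpha_n,X_n)|,\qquad\ell_n=M_n^{-1/\kappa},\qquad W_n(\alpha,s,y)=M_n^{-1}U_n(\alpha,s_n+\ell_n^{2m}s,y_n+\ell_ny).$$
We have $\ell_n/\delta(X_n)=e^{-N_n(\tau_n)/\kappa}\to0$. So $W_n$ is eventually defined on any given compact subset of $H$, and there, uniformly in $\alpha$,
$$|W_n(\alpha,X)|\le(1+o(1))\exp\big(N_n(\log|\alpha|)-N_n(\tau_n)\big),\qquad|W_n(\alpha_n,0)|=1. \tag{4}$$
Since $\ell_n^{2m}M_n^{p-1}=1$,
$$\partial_sW_n=\sum_\beta\ell_n^{2m-|\beta|}a_{n,\beta}(y_n+\ell_ny)D^\beta W_n+W_n^p .$$
Along a subsequence, these coefficients converge in $C^{2m}_{\rm loc}$ to those of an operator $L_0$ as in Lemma 6.

A locally bounded sequence of holomorphic families of solutions of these equations is locally equicontinuous. This follows from (3) in $X$ and from Cauchy's estimates in the parameter. So a subsequence converges locally uniformly to a holomorphic family of solutions of
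$$W_s=L_0W+W^p\quad\text{in }H. \tag{5}$$
After passing to a subsequence, there are two cases.

*Case 1: $\nu_n(\tau^1)$ is bounded.* Take $\tau_n=\tau^0$. By convexity, $N_n(\tau^1)-N_n(\tau^0)$ is bounded. By (4), we obtain a limit $W$ that is bounded on $\{|\alpha|<e^{\tau^1}\}\times H$, is not identically zero, and vanishes at $\alpha=0$. Write
$$W=\sum_{i\ge j}w_i(X)\alpha^i,\qquad j\ge1,\quad w_j\not\equiv0.$$
Each $w_i$ is bounded and continuous. The coefficients of $\alpha^j$ and $\alpha^{pj}$ in (5) give
$$(\partial_s-L_0)w_j=0,\qquad(\partial_s-L_0)w_{pj}=w_j^p .$$
By Lemma 6, $w_j$ is a nonzero constant. The second equation then contradicts Lemma 6.

*Case 2: $b_n:=\nu_n(\tau^1)^{1/4}\to\infty$.* We claim that for large $n$ there is $\sigma_n\ge\tau^1$ such that, with $\lambda_n=\nu_n(\sigma_n)$,
$$\sigma_n+2b_n/\lambda_n\le\tau^1/2,\qquad\nu_n(\sigma_n+2b_n/\lambda_n)\le(1+b_n^{-2})\lambda_n. \tag{6}$$
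Start at $\sigma=\tau^1$, and replace $\sigma$ by $\sigma+2b_n/\nu_n(\sigma)$ as long as the second inequality fails. Each replacement multiplies $\nu_n(\sigma)$ by more than $1+b_n^{-2}$. The total length of all steps, including the one being tested, is therefore at most
$$2b_n^{-3}\sum_{i\ge0}(1+b_n^{-2})^{-i}=2b_n^{-3}(1+b_n^2)\to0 .$$
So we stay in $[\tau^1,\tau^1/2]$. For fixed $n$, $\nu_n$ is bounded on that interval, so the procedure stops. This proves (6).

Take $\tau_n=\sigma_n+b_n/\lambda_n$. By (6) and the monotonicity of $\nu_n$,
$$|N_n(\tau_n+\theta/\lambda_n)-N_n(\tau_n)-\theta|\le1/b_n\qquad(-b_n\le\theta\le b_n).$$
By (4), a subsequence of $W_n(\alpha_ne^{\zeta/\lambda_n},X)$ converges to a family $W(\zeta,X)$ of solutions of (5). This family is entire in $\zeta$ and satisfies
$$|W(\zeta,X)|\le e^{\operatorname{Re}\zeta},\qquad|W(0,0)|=1.$$
Liouville's theorem, applied to $e^{-\zeta}W(\zeta,X)$, gives $W(\zeta,X)=e^\zeta w(X)$. Now (5) reads
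$$w_s-L_0w=e^{(p-1)\zeta}w^p\qquad\text{for every }\zeta\in\mathbb C.$$
Hence $w^p=0$, contradicting $|w(0)|=1$. ∎

**Proof of Theorem 1.** It suffices to treat finite $T$. Mild solutions are defined by
$$u(t)=S(t)u_0+\frac1h\int_0^tS(t-s)u(s)^p\,ds, \tag{7}$$
and they satisfy (1) in distributions. The linearization of (7) in $u$ is the identity minus a Volterra operator, so it is invertible on $C([0,T];C_0)$. By the holomorphic implicit function theorem, $\{u_0:T_h(u_0)>T\}$ is open, and on it the solution depends holomorphically on $u_0$. The derivative at $u_0=0$ is $S(\cdot)$. Openness also shows that a finite $r_h(\varphi,T)$ is attained.

Let $0<r<r_h(\varphi,T)$, $x_0\in K$ and $t_0\in[h,T]$. For $|\alpha|<1$, let $u_\alpha$ be the solution with datum $\alpha r\varphi$. Then
$$U(\alpha,s,y)=u_\alpha(t_0+hs,x_0+hy)$$
satisfies the hypotheses of Proposition 7, with $L=\sum a_\beta(x_0+hy)D_y^\beta$ and with $\Lambda$ independent of $x_0$ and of small $h$. Cauchy's estimate gives
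$$r\,|S(t_0)\varphi(x_0)|=|\partial_\alpha U(0,0)|\le2C(d,m,p,\Lambda).$$
Let $r\uparrow r_h(\varphi,T)$. ∎

## 3. Quasimodes

We write $\|v\|_{H_h^k}=\|\langle hD\rangle^kv\|_{L^2}$ and $\|v\|_2=\|v\|_{L^2}$.

**Proof of Theorem 2(a).** Let the compact set $K_0$ contain the supports of the $\varphi_h$. Choose $\chi,\chi_1\in C_c^\infty(\Omega;[0,1])$ with $\chi=1$ near $K_0$ and $\chi_1=1$ near $K:=\operatorname{supp}\chi$. The operator
$$\tilde P=\chi_1P-(1-\chi_1)(-h^2\Delta)^m$$
on $\mathbb R^d$ belongs to the bounded case. Let $v$ solve $hv_t=\tilde Pv$, $v(0)=\varphi_h$. It is smooth in $t\ge0$ with values in every Sobolev space.

*Step 1: growth for a time independent of $h$.* We use logarithmic convexity, in the manner of Agmon and Nirenberg [AN]. Write $\tilde P=A+B$ with $A$ formally symmetric and $B$ formally skew. While $v\ne0$, put $n(t)=\langle Av,v\rangle/\|v\|_2^2$. Differentiation gives
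$$h\frac d{dt}\log\|v\|_2=n,\qquad hn'\,\|v\|_2^2=2\|(A-n)v\|_2^2+\langle[A,B]v,v\rangle. \tag{8}$$
The commutator is $h$ times a semiclassical differential operator of order $4m-1$ whose coefficients are uniformly bounded with all derivatives. The operator $A$ is uniformly elliptic of order $2m$. Hence
$$|\langle[A,B]v,v\rangle|\le Ch\|v\|_{H_h^{2m}}^2\le C'h\big(\|Av\|_2^2+\|v\|_2^2\big)=C'h\big(\|(A-n)v\|_2^2+(1+n^2)\|v\|_2^2\big).$$
For $C'h\le2$, (8) gives $n'\ge-C'(1+n^2)$, that is, $(\arctan n)'\ge-C'$.

Since $n(0)=\operatorname{Re}\langle P\varphi_h,\varphi_h\rangle$, there are $\lambda_1>\lambda$ and $T_0>0$, independent of $h$, such that $n\ge\lambda_1$ up to time $T_0$. In particular $v$ does not vanish there, and
$$\|v(t)\|_2\ge e^{\lambda_1t/h}\qquad(0\le t\le T_0). \tag{9}$$

*Step 2: localization.* Choose a smooth $\psi:\mathbb R^d\to[0,1]$ with $\psi=0$ on $K_0$ and $\psi=1$ near $\operatorname{supp}(1-\chi)$. The operator $e^{\psi/h}\tilde Pe^{-\psi/h}$ has the same top-order coefficients as $\tilde P$, and its coefficients are uniformly bounded with all derivatives. The energy estimate from Gårding's inequality gives
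$$\|e^{\psi/h}v(t)\|_{H^k_h}\le C_ke^{C_kt/h}\|\varphi_h\|_{H_h^k}.$$
Fix $k>2m+d/2$. By Sobolev embedding, for some $N$ and $C$,
$$\|(1-\chi)v(t)\|_2+\|[\tilde P,\chi]v(t)\|\le h^{-N}e^{(Ct-1)/h}.$$
Also $(h\partial_t-P)(\chi v)=-[\tilde P,\chi]v$. After decreasing $T_0$, Duhamel's formula and (H2) give, for $t\le T_0$ and small $h$,
$$\|(1-\chi)v(t)\|_2\le1,\qquad\|S(t)\varphi_h-\chi v(t)\|\le1 .$$
With (9), this yields
$$\|S(T)\varphi_h\|_{L^\infty(K)}\ge|K|^{-1/2}(e^{\lambda_1T/h}-1)-1.$$
Since $\lambda_1>\lambda$, Theorem 1 finishes the proof. ∎

**Proof of Theorem 2(b).** For $t\le T$, Duhamel's formula gives
$$\|S(t)\varphi_h-e^{zt/h}\varphi_h\|\le M\eta_h(t/h)e^{\omega t/h}\le\tfrac12e^{\lambda t/h}.$$
Theorem 1 gives the upper bound.

Now let $p\lambda>\omega$, and let $u$ have datum $\alpha\varphi_h$. As long as $t\le T$ and $\|u(s)\|\le2|\alpha|e^{\lambda s/h}$ on $[0,t]$, (7) gives
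$$\|u(t)\|\le\tfrac32|\alpha|e^{\lambda t/h}+\frac{M}{p\lambda-\omega}\big(2|\alpha|e^{\lambda t/h}\big)^p .$$
By continuity, there is $c>0$ such that $T_h(\alpha\varphi_h)>t$ whenever $t\le T$ and $|\alpha|e^{\lambda t/h}\le c$. This proves both remaining assertions. ∎

**Proof of Corollary 3.** (a) Let $\operatorname{Re}q(x_0,\xi_0)>0$. Take
$$\varphi_h=c_h\chi_0(x)\exp\big(ix\cdot\xi_0/h-|x-x_0|^2/2h\big),$$
where $\chi_0\in C_c^\infty(\Omega)$ equals $1$ near $x_0$ and $c_h$ normalizes in $L^2$. Then $\|(P-q(x_0,\xi_0))\varphi_h\|_2=O(h^{1/2})$. Apply Theorem 2(a) at time $\min(T,T_0)$, and absorb the powers of $h$ into the exponential.

(b) The sharp and the ordinary Gårding inequalities [Z] give
$$\operatorname{Re}\langle Pv,v\rangle\le Ch\|v\|_{H^m_h}^2,\qquad\operatorname{Re}\langle Pv,v\rangle\le-c\|v\|_{H_h^m}^2+C\|v\|_2^2 .$$
The operator $P_y=e^{-\langle x-y\rangle}Pe^{\langle x-y\rangle}$ differs from $P$ by $h$ times an operator of order $2m-1$ with uniformly bounded smooth coefficients. So both inequalities hold for $P_y$, uniformly in $y$. Combining them with weights $1-C'h$ and $C'h$, for $C'$ large, gives $\operatorname{Re}\langle P_yv,v\rangle\le C''h\|v\|_2^2$.

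Hence $\|e^{-\langle x-y\rangle}S(t)f\|_2\le C_T\|f\|$ for $f\in C_c^\infty$ and $t\le T$. Applying (3) at scale $h$ for $t\geq h$, and (H2) for $t\le h$, we get $G:=G_h(T)\le C_Th^{-d/2}$. By (7) and continuity, $\|u(t)\|\le2G\|u_0\|$ on $[0,T]$ whenever $(T/h)(2G)^p\|u_0\|^{p-1}<1$. ∎

## 4. Proof of Theorem 4

Let $P$ be as in (2), $b=\nabla\rho$, and $K=\{V\le\mu\}$, a compact set. The hypotheses give
$$|\Delta\rho|+|b|/\langle x\rangle\le C(1+V).$$
Direct differentiation then shows that, for some small $\theta>0$ and some $C_1>0$,
$$P\langle x\rangle^{\pm\theta/h}\le C_1\langle x\rangle^{\pm\theta/h}\qquad(0<h\le1). \tag{10}$$

Define $S(t)$ as the limit of the Dirichlet semigroups on large balls. Equivalently,
$$S(t)f(x)=\mathbb E_x\Big[f(Y_t)\exp\Big(\frac1h\int_0^t(\mu-V(Y_s))\,ds\Big)\Big],\qquad dY=b(Y)\,dt+\sqrt{2h}\,dB, \tag{11}$$
where exploded paths contribute zero. This semigroup is positive, and $\|S(t)\|\le e^{\mu t/h}$.

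The decaying barrier in (10) shows that $S(t)$ preserves $C_0$. For $f\in C_c^\infty$, Itô's formula gives $S(t)f-f=h^{-1}\int_0^tS(s)Pf\,ds$. Thus (H2) holds. The growing barrier in (10) gives the comparison principle for bounded sub- and supersolutions.

We record two further facts. By positivity and Picard iteration in (7), solutions $u,v$ of (1) satisfy
$$|u_0|\le v_0\ \Longrightarrow\ |u|\le v\ \text{ and }\ T_h(u_0)\ge T_h(v_0). \tag{12}$$
Since $\mu-V<0$ outside $K$, the maximum principle gives, for $f\in C_0$ with $0\le f\le1$,
$$\sup_{t\le T}\|S(t)f\|\le\max\Big(1,\ \sup_{t\le T}\|S(t)f\|_{L^\infty(K)}\Big). \tag{13}$$

**Step 1: decay after a bounded time.** Choose a smooth $k:\mathbb R\to(0,1]$ with $k=1$ on $\rho(\{V\le\mu+1\})$ and $k(s)=e^{-|s|}$ for large $|s|$. Then $|k'|\le Ck$, and $\psi=-\frac12\int_0^{\rho}k$ is bounded. With $k$ evaluated at $\rho$,
$$\begin{aligned}e^{-\psi/h}Pe^{\psi/h}&=\Big(\frac{k^2}4-\frac k2-\frac{hk'}2\Big)|b|^2-\frac h2k\Delta\rho+\mu-V\\&\le-k|b|^2\big(\tfrac14-Ch\big)+\mu-V+Ch(1+V).\end{aligned}$$
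This is at most $-\gamma_0+O(h)$ where $V\le\mu+1$, and at most $-1+O(h)$ elsewhere. By comparison, there are $\gamma_1,T_1>0$ independent of $h$ such that
$$\|S(t)\|\le e^{-\gamma_1(t-T_1)/h}.$$
Since $G_h(T)\ge1$, it follows that for $j\ge1$ and $0<T\le\infty$,
$$G_h(\infty)=G_h(T_1),\qquad\int_0^T\|S(t)\|^jdt\le CG_h(T)^j. \tag{14}$$

**Step 2: the threshold in terms of $G_h$.** The lower bound uses Weissler's argument [W2]. By (12) we may take $u_0\ge0$. Put
$$\Theta(t)=\exp\Big(h^{-1}\int_0^t\|u(s)\|^{p-1}ds\Big).$$
Comparison gives $u(t)\le\Theta(t)S(t)u_0$. Hence $h\Theta'\le\Theta^p\|S(t)u_0\|^{p-1}$, and so
$$\Theta(t)^{1-p}\ge1-\frac{p-1}h\|u_0\|^{p-1}\int_0^t\|S(s)\|^{p-1}ds .$$
The solution cannot blow up while the right side is positive. By (14),
$$\varepsilon_h(T)\ge c\,h^{1/(p-1)}/G_h(T). \tag{15}$$

Conversely, suppose $G_h(T)>2e^\mu$. Choose $f\in C_0$ with $0\le f\le1$ and $\sup_{t\le T}\|S(t)f\|>G_h(T)/2$. By (13), and since $\|S(t)\|\le e^\mu$ for $t\le h$, the same bound holds for the supremum over $[h,T]\times K$. Theorem 1 gives
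$$\varepsilon_h(T)\le2C_K/G_h(T). \tag{16}$$

**Step 3: the growth exponent.** Let $T<\infty$. Clearly $\Sigma(T)\le\mu T$. A short integral curve of $b$ starting at a zero of $V$ shows that $\Sigma(T)>0$. We claim that
$$\limsup_{h\to0}h\log G_h(T)\le\Sigma(T)\le\liminf_{h\to0}h\log\sup_{h\le t\le T}\|S(t)\varphi\|_{L^\infty(K)}. \tag{17}$$

We use the Freidlin–Wentzell theorem and Varadhan's lemma [DZ, §§5.6, 4.3], in the following form. Suppose $b$ is bounded and Lipschitz and $x_h\to x$. Put $I(\gamma)=\frac14\int_0^T|\dot\gamma-b(\gamma)|^2$ for $H^1$ paths starting at $x$, and $I=\infty$ otherwise. Then, for open $O\subset C([0,T];\mathbb R^d)$ and bounded upper semicontinuous $\Phi$,
$$\liminf h\log\mathbb P_{x_h}(Y\in O)\ge-\inf_OI,\qquad\limsup h\log\mathbb E_{x_h}e^{\Phi(Y)/h}\le\sup(\Phi-I).$$
We only apply this to quantities determined by the path inside a fixed ball, so we may cut off $b$ outside a larger ball.

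For the second inequality in (17), take a path $\gamma$ of duration at most $T$ with $J(\gamma)>0$. It meets $K$. Deleting the parts before its first and after its last visit to $K$ does not decrease $J$. So we may assume that both endpoints lie in $K$, and the duration $t$ is still positive. Restrict (11) to a thin tube around $\gamma$ and use $\varphi(\gamma(t))>0$. Letting $h\to0$ and then shrinking the tube gives
$$\liminf h\log S(t)\varphi(\gamma(0))\ge J(\gamma).$$

For the first inequality, let $B_R\supset K$ and define
$$\Phi(\gamma)=\max\Big\{\int_0^t(\mu-V(\gamma))\,ds:\ t\le T,\ \gamma([0,t])\subset\overline{B_R}\Big\},$$
with $\Phi=0$ if there is no such $t$. This functional is bounded and upper semicontinuous, and $\Phi-I\le\Sigma(T)$.

Split (11) according to whether $Y$ has left $B_R$ by time $t$. Bound the paths that have left by optional stopping and the growing barrier in (10). For $x\in K$, $t\le T$ and $0\le f\le1$, this gives
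$$S(t)f(x)\le\mathbb E_xe^{\Phi(Y)/h}+e^{(\mu+C_1)T/h}\big(\langle x\rangle/\langle R\rangle\big)^{\theta/h}.$$
Fix $R$ so large that the last term is at most $1$ on $K$. The upper large deviation bound, compactness of $K$ and (13) now prove (17).

In particular $h\log G_h(T)\to\Sigma(T)$. By (14), $\Sigma(T)=\Sigma(T_1)$ for all $T\ge T_1$. Therefore (17) also holds for $T=\infty$.

**Step 4: conclusion.** By (15), Theorem 1 and (17),
$$e^{-(\Sigma(T)+o(1))/h}\le\varepsilon_h(T)\le\|\varphi\|\,r_h(\varphi,T)\le e^{-(\Sigma(T)-o(1))/h}.$$
By (12), $\alpha\varphi$ blows up by time $T$ for every real $\alpha>r_h(\varphi,T)$. This proves (a).

For (b), put $V_A=V+\frac14|\nabla\rho|^2-\mu\ge\gamma_0$. Expanding the square,
$$J(\gamma)=\tfrac12\big(\rho(\gamma(t))-\rho(\gamma(0))\big)-\int_0^t\big(\tfrac14|\dot\gamma|^2+V_A(\gamma)\big)ds .$$
The integrand is at least $\sqrt{V_A}\,|\dot\gamma|$, with equality for the parametrization $|\dot\gamma|=2\sqrt{V_A}$. This gives the formula for $\Sigma(\infty)$.

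For (c), the formula $(z-P)^{-1}=h^{-1}\int_0^\infty e^{-zt/h}S(t)\,dt$ and (14) give $R_h\le Ch^{-1}G_h(\infty)$. Conversely, take $\chi\in C_c^\infty(\mathbb R^d;[0,1])$ with $\chi=1$ on $K$, and let $g=(-P)^{-1}\chi\ge0$. Then
$$P(1+\mu g)=\mu-V-\mu\chi\le0.$$
Comparison gives $G_h(\infty)\le1+\mu R_h$. Since $G_h(\infty)\to\infty$, (c) follows from (15) and (16). ∎

## 5. Proof of Theorem 5

Put
$$a(t)=\tanh2t,\qquad\bar x(t)=-\tfrac12\tanh t,\qquad\sigma(t)=(\mu-\tfrac14)t+\tfrac14\tanh t.$$
These satisfy $a'=2(1-a^2)$, $a(1+\bar x')=-2\bar x$ and $\sigma'=\mu-\bar x^2$. Consequently
$$w(t,x)=(\cosh2t)^{-1/2}\exp\frac{\sigma(t)-\frac12a(t)(x-\bar x(t))^2}{h}$$
solves $hw_t=Pw$ with $w(0)=1$.

The function $\sigma$ is concave on $[0,\infty)$. Its maximum is $\Sigma$, attained at $t_*=\operatorname{artanh}(2\sqrt\mu)$. At that time
$$\cosh2t_*=\frac{1+4\mu}{1-4\mu},\quad a(t_*)=\frac{4\sqrt\mu}{1+4\mu},\quad\sigma''(t_*)=-\sqrt\mu(1-4\mu),\quad\vartheta:=1+\bar x'(t_*)=\frac{1+4\mu}2 .$$

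Fix $k>0$ and let $\varepsilon=kh^{1/4}e^{-\Sigma/h}$. Write $u=\varepsilon wg$, and use the coordinates
$$t=t_*+\sqrt h\,s,\qquad x=\bar x(t_*)+\sqrt h\,(y-s).$$
With $\xi=(x-\bar x(t))/\sqrt h$, equation (1) becomes
$$g_s=\sqrt h\,\mathcal Ag+F_hg^3,\qquad\mathcal A=\partial_y^2-2a(t)\xi\,\partial_y, \tag{18}$$
where
$$F_h=\frac{k^2}{\cosh2t}\exp\Big(\frac{2(\sigma(t)-\Sigma)}h-a(t)\xi^2\Big).$$

For bounded $s$ we have $\xi=y-\vartheta s+O(\sqrt h)$. So, uniformly for $y\in\mathbb R$ and bounded $s$,
$$F_h\to F=\frac{k^2}{\cosh2t_*}\exp\big(\sigma''(t_*)s^2-a(t_*)(y-\vartheta s)^2\big).$$
By concavity, $\Sigma-\sigma(t)\ge c\min(|t-t_*|^2,|t-t_*|)$. Hence $F_h\le E(s):=Ce^{-c|s|}$ for all $t\ge0$, uniformly in $y$ and $h$.

The function $2\int_{\mathbb R}F(s,y)\,ds$ is a centred Gaussian in $y$. Since $a(t_*)\vartheta^2-\sigma''(t_*)=2\sqrt\mu$, its maximum is
$$I_0=k^2\,\frac{1-4\mu}{1+4\mu}\Big(\frac{2\pi}{\sqrt\mu}\Big)^{1/2}.$$
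The constant in the theorem is the value of $k$ for which $I_0=1$. It therefore suffices to prove the following two claims for small $h$.

**If $I_0<1$, all data with $\|u_0\|\le\varepsilon$ give global solutions.** Choose $\eta>0$ with $I_0+3\eta<1$, and $R$ with $2\int_{|s|>R}E<\eta$. Define
$$v=\begin{cases}1-2\int_{-\infty}^sE,&s<-R,\\[3pt]1-\eta-\eta\frac{s+R}{2R}-2\int_{-R}^sF(s',y)\,ds',&-R\le s<R,\\[3pt]1-2\eta-I_0-2\int_R^sE,&s\ge R.\end{cases}$$
Then $0<1-3\eta-I_0\le v\le1$, and $\bar g=v^{-1/2}$ can only jump upward at $s=\pm R$.

For $|s|>R$, the function $\bar g$ is independent of $y$ and satisfies $\bar g_s=E\bar g^3$. So it is a supersolution of (18) there.

For $|s|<R$, we have $\bar g_s=(F+\frac{\eta}{4R})\bar g^3$. Also $\mathcal A\bar g$ is uniformly bounded, because $F$ is Gaussian in $y$. So $\bar g$ is a supersolution there too when $h$ is small.

Comparison on the three time intervals, together with (12), gives $|u|\le\varepsilon w\bar g$ for all time.

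**If $I_0>1$, some datum with $\|u_0\|\le\varepsilon$ blows up.** Choose $R,\eta>0$ with
$$2\int_{-R}^RF(s,0)\,ds>1+2\eta,$$
and let $\mathcal R=\{|s|\le R,\ |y|\le1\}$. For each small $h$, take $u_0=\varepsilon\varphi$, where $\varphi\in C_c^\infty(\mathbb R;[0,1])$ equals $1$ on so large an interval that $S(t)\varphi\ge(1+\eta)^{-1/2}w$ on $\mathcal R$. This is possible by the growing barrier in (10).

Suppose the solution is global. Since $u\ge S(t)u_0$, the function $v=g^{-2}$ satisfies $0<v\le1+\eta$ on $\mathcal R$. By (18) and the convexity of $g\mapsto g^{-2}$,
$$v_s\le\sqrt h\,\mathcal Av-2F_h .$$
For small $h$, the function
$$\bar v=1+\eta+I_0y^2+\eta\frac{s+R}{2R}-2\int_{-R}^sF(s',y)\,ds'$$
satisfies the reverse inequality on $\mathcal R$. It is at least $1+\eta$ where $s=-R$ or $|y|=1$. The maximum principle gives $v(R,0)\le\bar v(R,0)<0$, a contradiction. ∎
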